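\documentclass[amsmath,amssymb,aps,prd,a4paper]{revtex4}
\begin{document}

\title{Upper limits on fully-heavy tetraquark production by $\gamma\gamma$
interactions \\ at the LHC from quarkonium leptonic widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive upper limits on the production of fully-heavy tetraquarks $T_{4Q}$ by
$\gamma\gamma$ interactions in proton-proton, proton-nucleus and nucleus-nucleus
collisions which require no tetraquark wave function. In the nonrelativistic quark
model we prove that the four-quark correlator fixing the two-photon width is bounded
by the square of the vector quarkonium correlator, which is measured in $e^+e^-$
annihilation. For a color antitriplet diquark the bound holds for any pair potential.
With full color mixing it holds up to an explicit mass shift. Using NRQCD
factorization at lowest order in the velocity, we find
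$\Gamma_{\gamma\gamma}\le 36$ eV for a tensor $X(6900)$, or 104 eV with color mixing.
The corresponding $PbPb$ cross sections are at most 0.7 and 2.0 $\mu$b, which is 15
and 5 times below the first estimate. The limits on the width also lie below the
latest quark model prediction. For the $T_{4b}$ less than one four-lepton event is
allowed, even at the FCC.
\end{abstract}

\maketitle

Since the LHCb Collaboration observed the $X(6900)$ in the di-$J/\psi$ channel
\cite{lhcb}, the fully-charm sector has grown into a family of three states, for
which the CMS data favor $J^{PC}=2^{++}$ \cite{atlas,cms}. Gon\c{c}alves and Moreira
\cite{gm} proposed to study such states through $\gamma\gamma$ interactions in
ultraperipheral collisions. The rate is proportional to the two-photon width
$\Gamma_{\gamma\gamma}$, which they set equal to that of the $\chi_Q$ with the same
spin. This width has since been estimated from vector meson dominance
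\cite{esposito}, from light-by-light scattering data \cite{bilo} and from a pointlike
diquark model \cite{kv}, with results ranging from less than 0.1 keV to tens of keV.
The most systematic treatment is NRQCD factorization \cite{bbl}, where the
coefficients are known at leading \cite{sang} and next-to-leading order (NLO)
\cite{lwz}. However, it needs the four-body wave function at the origin.
Refs.~\cite{sang,css} take it from particular quark models, and Ref.~\cite{lwz} uses
a fit to hadroproduction which only determines its square times an unknown branching
fraction. Our goal in this letter is to bound this quantity by measured properties of
ordinary quarkonia.

The idea is that the color force among four quarks is a weighted sum of the forces in
the three pairs of mesons that can be formed from them. Decompositions of this kind
underlie the known inequalities between hadron masses
\cite{nussinov,nl,anwar,rvv}, and inequalities between Euclidean correlators have
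long been used for the same purpose \cite{weingarten,nl}. Here we keep the Euclidean
time finite, as in Laplace sum rules \cite{bb}, so that the inequality constrains
couplings instead of masses. To our knowledge this has not been done for tetraquarks,
nor with color mixing.

We begin with the formalism. In the equivalent photon approximation, and using the
Low formula \cite{low}, a state of mass $M$ and spin $J$ is produced with the cross
section \cite{gm}
\begin{equation}
\sigma=8\pi^2(2J+1)\frac{\Gamma_{\gamma\gamma}}{M^3}
\int dY\,d^2{\bf b}_1\,d^2{\bf b}_2\;
\omega_1N(\omega_1,{\bf b}_1)\;\omega_2N(\omega_2,{\bf b}_2)\,S^2_{abs}\,,
\label{xs}
\end{equation}
where $\omega_{1,2}=Me^{\pm Y}/2$, $N$ is the photon spectrum and $S^2_{abs}$ removes
hadronic overlap. Let $|3\rangle$ and $|6\rangle$ be the color singlets in which the
two quarks form an antitriplet and a sextet. Let $\Psi_3$ and $\Psi_6$ be the
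corresponding components of the wave function, normalized to one in the coordinates
${\bf r}_{12}$, ${\bf r}_{34}$ and the diquark-antidiquark separation. For quarks of
mass $m$ and charge $e_Q$, the lowest order widths are \cite{sang}
\begin{equation}
\Gamma^{J=2}_{\gamma\gamma}=\frac{512\pi^3}{15}\frac{\alpha^2\alpha_s^2e_Q^4}{m^8}
|\Psi_3(0)|^2,\qquad
\Gamma^{J=0}_{\gamma\gamma}=8\pi^3\frac{\alpha^2\alpha_s^2e_Q^4}{m^8}
\left|3\Psi_3(0)+\frac{\Psi_6(0)}{\sqrt6}\right|^2 .
\label{width}
\end{equation}
The normalization differs in the literature, so we check it. The helicity-2 amplitude
for four free quarks is $128\pi\alpha_se^2e_Q^2/(\sqrt3m^2)$ \cite{css}. With two
identical quarks and two identical antiquarks, the normalized state is
$\frac12\int\Psi\,b^\dagger b^\dagger d^\dagger d^\dagger|0\rangle$. The bound state
amplitude is therefore the free one times $\sqrt{2M}\,\Psi_3(0)/[2(2m)^2]$, which
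reproduces the first of Eqs.~(\ref{width}). Equivalently, the coefficient of
Refs.~\cite{lwz,css} multiplies $\langle{\cal O}\rangle=4|\Psi_3(0)|^2$.
Ref.~\cite{css} uses $16|\Psi_3(0)|^2$, so its tabulated widths are about four times
larger for the same wave function. It also lists a helicity-0 term that is absent
from the coefficients of Refs.~\cite{sang,lwz}, which we follow.

We label the quarks 1, 2 and the antiquarks 3, 4, and adopt the additive color model
\begin{equation}
H=4m+\sum_i\frac{{\bf p}_i^2}{2m}+U,\qquad
U=\sum_{i<j}g_{ij}V(r_{ij}),\qquad g_{ij}=-\tfrac34\,{\bf T}_i\cdot{\bf T}_j\,,
\label{ham}
\end{equation}
where $V$ is the quarkonium potential and $H$ is taken to be bounded from below. For
total spin 2 every pair is in a spin triplet. Hence $V$ is precisely the potential of
the $J/\psi$ or $\Upsilon$, including the spin-spin term. Tensor, spin-orbit and
annihilation terms are neglected. We call $A=(12)(34)$, $B=(13)(24)$ and $C=(14)(23)$
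the three pairings and write $V_A=V(r_{12})+V(r_{34})$, and so on. Then
$U=g_AV_A+g_BV_B+g_CV_C$, where in the basis $|3\rangle,|6\rangle$
\begin{equation}
g_A=\begin{pmatrix}\frac12&0\\0&-\frac14\end{pmatrix},\qquad
g_{B,C}=\begin{pmatrix}\frac14&\pm\frac{3\sqrt2}{8}\\[2pt]
\pm\frac{3\sqrt2}{8}&\frac58\end{pmatrix},\qquad g_A+g_B+g_C=1 .
\label{color}
\end{equation}
For a unit color vector $\chi$, the four-body and two-body correlators at zero total
momentum and zero separations are
\begin{equation}
K_4(\tau)=\langle 0,\chi|e^{-\tau H}|0,\chi\rangle=\int dW\rho_4(W)e^{-W\tau},\qquad
K_2(\tau)=\sum_{\cal Q}|\psi_{\cal Q}(0)|^2e^{-M_{\cal Q}\tau},
\end{equation}
where the sum runs over the vector quarkonia. For $J=2$ the photons create the state
$\chi=|3\rangle$. This source obeys the Pauli principle, so only physical states
appear in $\rho_4\ge0$. A bound state contributes $|\Psi_3(0)|^2\delta(W-M)$.

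Our main result is the inequality
\begin{equation}
K_4(\tau)\;\le\;e^{\delta\tau}\left(\frac{m}{2\pi\tau}\right)^{3/2}K_2(\tau)^2 ,
\label{main}
\end{equation}
which holds in the two following cases.
\begin{itemize}
\item[(I)] {\it Frozen color.} The $g_{ij}$ are replaced by their values in
$|3\rangle$, as is done for the tensor states in Refs.~\cite{lcd,css}. Then
$\delta=0$, for every $\tau>0$ and every $V$ for which the Feynman-Kac formula holds.
\item[(II)] {\it Full color mixing.} The matrices (\ref{color}) are kept, so that the
states can decay into quarkonium pairs. If $|V'(r)|\le\kappa/r^2+\lambda$ for all $r$,
then $\delta=m\kappa^2$, for every $\tau\le m\kappa/\lambda$ and every $\chi$.
\end{itemize}

To prove it, we divide $K_4$ and $K_2$ by their values at $V=0$ and call the ratios
$k_4$ and $k_2$. The free correlators satisfy
$K_4^{0}=(m/2\pi\tau)^{3/2}(K_2^{0})^2$, since the reduced masses are $m/2$, $m/2$
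and $m$. Thus Eq.~(\ref{main}) reads $k_4\le e^{\delta\tau}k_2^2$. The center of mass
moves freely and cancels in these ratios. The Feynman-Kac formula \cite{simon} then
gives
\begin{equation}
k_4=\Big\langle\chi^\dagger\,{\cal T}e^{-\int_0^\tau U dt}\,\chi\Big\rangle,\qquad
k_2=\Big\langle e^{-\int_0^\tau V(r_{12})dt}\Big\rangle ,
\label{fk}
\end{equation}
where the average is over four independent Brownian bridges ${\bf x}_i(t)$ that start
and end at the origin.

In case (I) we have $U=V_A/2+V_B/4+V_C/4$. The two pairs in a pairing share no
particle and are independent, so $\langle e^{-\int V_X}\rangle=k_2^2$ for $X=A,B,C$.
The H\"older inequality yields
\begin{equation}
k_4\le\big\langle e^{-\int V_A}\big\rangle^{1/2}
\big\langle e^{-\int V_B}\big\rangle^{1/4}
\big\langle e^{-\int V_C}\big\rangle^{1/4}=k_2^2 ,
\end{equation}
as claimed. The bound remains true if $U$ is increased. It therefore also covers
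linear confinement by a connected string with two junctions \cite{ost}. Indeed,
walking around a string of length $L$ gives $2L\ge r_{12}+r_{23}+r_{34}+r_{41}$ and
the same with $3\leftrightarrow4$. The average of the two is
$L\ge\sum\langle3|g_{ij}|3\rangle r_{ij}$.

In case (II) this argument fails, because the $g_X$ do not commute and have negative
eigenvalues. We use instead a weighted energy estimate, a standard tool for heat
kernels \cite{davies}. It suffices to treat smooth bounded $V$. A general $V$ is a
limit of such potentials, obeying the same force bound and dominated by
${\rm const}+\kappa/r+\lambda r$. The time integral of this function along a bridge
has all exponential moments, so the limit can be taken in Eq.~(\ref{fk}).

Let $G(x,t)$ be the free heat kernel in the twelve coordinates $x$. We write the
solution of $(\partial_t-\nabla^2/2m+U)\Phi=0$ with initial value $\delta(x)\chi$ as
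$\Phi=Gf$. Then
\begin{equation}
\partial_tf=\frac{\nabla^2f}{2m}-\frac{x\cdot\nabla f}{t}-Uf,\qquad
f(x,0)=\chi,\qquad k_4=\chi^\dagger f(0,\tau).
\label{feq}
\end{equation}
The density of the bridges at time $t$ is $P=G(x,t)G(x,\tau-t)/G(0,\tau)$. It is a
Gaussian in which each component of ${\bf x}_i$ has variance $b^2/2$, with
$b^2=2t(\tau-t)/(m\tau)\le\tau/2m$. For any function $\phi$ one has
$\frac{d}{dt}\int P\phi=\int P\,(\partial_t-\nabla^2/2m+x\cdot\nabla/t)\phi$.
Taking $\phi=|f|^2$,
\begin{equation}
\frac{d}{dt}\int P|f|^2=-2{\cal E},\qquad
{\cal E}=\int P\left(\frac{|\nabla f|^2}{2m}+f^\dagger Uf\right).
\label{energy}
\end{equation}
The integral $\int P|f|^2$ equals 1 at $t=0$ and tends to $|f(0,\tau)|^2\ge k_4^2$ as
$t\to\tau$. We therefore need a lower bound on ${\cal E}$.

For Hermitian matrix fields ${\bf a}_i(x)$, we expand
$\sum_i\int P|\nabla_if-{\bf a}_if|^2\ge0$ and integrate by parts. This gives
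\begin{equation}
\int P|\nabla f|^2\ge-\int P\,f^\dagger
\Big[\sum_iP^{-1}\nabla_i\cdot(P{\bf a}_i)+a^2\Big]f,\qquad
a^2=\sum_i{\bf a}_i\cdot{\bf a}_i .
\label{square}
\end{equation}
We choose ${\bf a}_i=\sum_{j\ne i}g_{ij}{\bf u}_{ij}$, with
${\bf u}_{ij}=u(r_{ij})({\bf x}_i-{\bf x}_j)/r_{ij}$ and
\begin{equation}
u(r)=-\frac{m}{w(r)}\int_r^\infty\!(V-\bar V)\,w\,dr',\qquad w(r)=r^2e^{-r^2/2b^2},
\end{equation}
where $\bar V(t)$ is the mean of $V$ with weight $w$. This function solves
$u'+2u/r-ru/b^2=m(V-\bar V)$. Since $\sum_{i<j}g_{ij}=2$, the divergence term in
Eq.~(\ref{square}) equals $2m(U-2\bar V)$. The potential matrix then cancels in
${\cal E}$:
\begin{equation}
{\cal E}\ge\int P\,f^\dagger\Big(2\bar V-\frac{a^2}{2m}\Big)f .
\label{lower}
\end{equation}

Next we show that $|u|\le p\equiv m\kappa/2$. The definition of $u$ can be rewritten
as
\begin{equation}
u(r)=-\frac{m}{w(r)\int_0^\infty w}\int_r^\infty\!dr'\!\int_0^r\!dr''\,
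[V(r')-V(r'')]\,w(r')\,w(r'') .
\label{double}
\end{equation}
By the force bound, $|u|$ is at most its value for $V=-\kappa/r+\lambda r$. For that
potential the integrals are elementary:
\begin{equation}
-u=2h\,\frac{m\kappa}{2}+(1-2h)\,m\lambda b^2,\qquad
h=\frac1{y^2}\Big[\sqrt{\tfrac2\pi}\,e^{y^2/2}\!\int_y^\infty\! z^2e^{-z^2/2}dz-1\Big],
\qquad y=\frac rb .
\end{equation}
Both $h$ and $1-2h$ are nonnegative, by Eq.~(\ref{double}) applied to the increasing
functions $-1/r$ and $r$. Hence $-u$ is a weighted mean of $m\kappa/2$ and
$m\lambda b^2$. The latter is at most $\lambda\tau/2\le m\kappa/2$, and the claim
follows.

It remains to show that $a^2\le8p^2$. Setting $p=1$ and using
${\bf u}_{ji}=-{\bf u}_{ij}$, we have
\begin{equation}
a^2\le4(g_A^2+g_B^2+g_C^2)+\{g_A,g_B\}S_{AB}+\{g_A,g_C\}S_{AC}+\{g_B,g_C\}S_{BC}
\equiv{\cal M},
\end{equation}
where
\begin{eqnarray}
S_{AB}&=&({\bf u}_{12}-{\bf u}_{34})\cdot({\bf u}_{13}-{\bf u}_{24}),\nonumber\\
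S_{AC}&=&({\bf u}_{12}+{\bf u}_{34})\cdot({\bf u}_{14}-{\bf u}_{23}),\\
S_{BC}&=&({\bf u}_{13}+{\bf u}_{24})\cdot({\bf u}_{14}+{\bf u}_{23}).\nonumber
\end{eqnarray}
Let $\xi^2=|{\bf u}_{13}-{\bf u}_{24}|^2+|{\bf u}_{14}-{\bf u}_{23}|^2\le8$. The
parallelogram identity and the Cauchy-Schwarz inequality give
$|S_{AB}|+|S_{AC}|\le2\xi$ and $|S_{BC}|\le(8-\xi^2)/2$. With Eq.~(\ref{color}),
\begin{eqnarray}
{\cal M}_{33}&=&\tfrac{15}{4}+\tfrac14(S_{AB}+S_{AC})-\tfrac7{16}S_{BC}
\;\le\;\tfrac{11}2+\tfrac12\xi-\tfrac7{32}\xi^2\;<\;6,\nonumber\\
{\cal M}_{66}&=&\tfrac{45}{8}-\tfrac5{16}(S_{AB}+S_{AC})+\tfrac7{32}S_{BC}
\;\le\;\tfrac{13}2+\tfrac58\xi-\tfrac7{64}\xi^2\;<\;7.4,\\
|{\cal M}_{36}|&=&\tfrac{3\sqrt2}{32}\,|S_{AB}-S_{AC}|\;\le\;\tfrac34 .\nonumber
\end{eqnarray}
Thus $8-{\cal M}$ has positive diagonal entries and a determinant larger than
$1.2-9/16$, so it is positive. Eq.~(\ref{lower}) now becomes
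${\cal E}\ge(2\bar V-m\kappa^2)\int P|f|^2$. Integrating Eq.~(\ref{energy}), we obtain
$k_4\le\exp(m\kappa^2\tau-2\int\bar Vdt)$. The Jensen inequality applied to
Eq.~(\ref{fk}) gives $k_2\ge\exp(-\int\bar Vdt)$, which completes the proof of (II).

The sharpness of Eq.~(\ref{main}) can be tested by replacing $V$ with $\epsilon V$ and
expanding Eq.~(\ref{fk}) for $\chi=|3\rangle$. Let $v$ be the variance of
$\int V(r_{12})dt$ and $c$ its covariance with $\int V(r_{13})dt$. The covariance of
$\int V_X$ and $\int V_Y$ is $2v$ for $X=Y$ and $4c$ otherwise. Using
$\sum_Xg_X=1$, the first order cancels in the ratio and
\begin{equation}
\frac{k_4}{k_2^2}=1-\epsilon^2\,(1-S)(v-2c)+O(\epsilon^3),\qquad
S=\sum_X\langle3|g_X^2|3\rangle ,
\label{second}
\end{equation}
with $S=15/16$ for full mixing and $S=3/8$ for frozen color. The Gaussian paths
${\bf r}_{12}$ and ${\bf r}_{13}$ have correlation $1/2$. The Hermite expansion of the
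even functional $\int Vdt$ then gives $c=\sum_{n=2,4,\dots}2^{-n}v_n$, where
$v_n\ge0$ and $\sum v_n=v$. Hence $0\le c\le v/4$, and the second order term is never
positive. Moreover, Eqs.~(\ref{energy})--(\ref{lower}) for a single pair give
$\ln k_2\le-\epsilon\int\bar Vdt+\epsilon^2p^2\tau/m$, so that
$v\le m\kappa^2\tau/2$. With full mixing and the charm parameters used below, the
second order term is thus below 4\% in magnitude. This suggests that $\delta=0$ is
close to the truth also in case (II), but we have not proved it to all orders and do
not use it.

We now insert the data. The quarkonium wave functions follow from the leptonic widths,
$|\psi_{\cal Q}(0)|^2=M_{\cal Q}^2\Gamma_{ee}/(16\pi\alpha^2e_Q^2Z)$, with
$Z=1-16\alpha_s/3\pi$ \cite{bbl}. Above the open flavor threshold $W_0$ we use the
equivalent spectral density $W^2R_Q/(72\pi^2e_Q^2Z)$, where $R_Q$ is the heavy quark
part of the $R$ ratio. We take $\Gamma_{ee}=5.53$ and 2.33 keV for the $J/\psi$ and
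$\psi(2S)$, and 1.340, 0.612, 0.443 and 0.272 keV for the $\Upsilon(1S$--$4S)$
\cite{pdg}. We set $R_c=2$ above 3.73 GeV and $R_b=0.5$ above 10.56 GeV, values which
exceed the data on average. Writing $K_2=e^{-M_1\tau}F/Z$, with $M_1$ the $J/\psi$ or
$\Upsilon$ mass, we have in GeV units
\begin{eqnarray}
F_c&=&0.0446+0.0266\,e^{-0.589\tau}+D\,e^{-0.633\tau},\nonumber\\
F_b&=&0.403+0.207\,e^{-0.563\tau}+0.160\,e^{-0.895\tau}+0.102\,e^{-1.119\tau}
+D\,e^{-1.100\tau},
\end{eqnarray}
where $D=0.00633\,(W_0^2/\tau+2W_0/\tau^2+2/\tau^3)$. Since $\rho_4\ge0$,
Eq.~(\ref{main}) implies
\begin{equation}
\sum_T|\Psi_{3,T}(0)|^2\,e^{-(M_T-2M_1)\tau}\;\le\;
e^{\delta\tau}\left(\frac{m}{2\pi\tau}\right)^{3/2}\frac{F(\tau)^2}{Z^2}\,.
\label{sum}
\end{equation}
For a resonance, $|\Psi_{3,T}(0)|^2$ is the area of its peak in $\rho_4$ and $M_T$ is
the centroid. By convexity of the exponential, a finite width does not spoil the
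inequality.

\begin{table}[t]
\centering
\begin{tabular}{||c|c||c|c|c|c||c|c|c|c||}
\hline\hline
 & & \multicolumn{4}{c||}{(I) Frozen color} & \multicolumn{4}{c||}{(II) Full color mixing}\\
State & $M$ & $\tau$ & $F$ & $|\Psi_3(0)|^2$ & $\Gamma_{\gamma\gamma}$ (eV)
 & $\tau$ & $F$ & $|\Psi_3(0)|^2$ & $\Gamma_{\gamma\gamma}$ (eV)\\
\hline\hline
$X(6600)$ & 6.593 & 4 & 0.0491 & $4.9\times10^{-4}$ & 12 & 3 & 0.0544 & $1.9\times10^{-3}$ & 48\\
$X(6900)$ & 6.871 & 3 & 0.0544 & $1.44\times10^{-3}$ & 36 & 2.5 & 0.0596 & $4.15\times10^{-3}$ & 104\\
$X(7100)$ & 7.173 & 2.5 & 0.0596 & $3.5\times10^{-3}$ & 86 & 2 & 0.0690 & $8.4\times10^{-3}$ & 210\\
\hline
$T_{4b}$ & 19.481 & 4 & 0.433 & 0.305 & 0.024 & 1.5 & 0.656 & 4.5 & 0.36\\
\hline\hline
\end{tabular}
\caption{Upper limits for the $2^{++}$ states from Eqs.~(\ref{width}) and
(\ref{sum}). Except for the widths, all entries are in powers of GeV. The $X(6600)$
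and $X(7100)$ masses are from Ref.~\cite{cms}. The other two masses are among those
used in Ref.~\cite{gm}.}
\label{tab:w}
\end{table}

In Table \ref{tab:w} we present the limits obtained by keeping one state in
Eq.~(\ref{sum}). We use $m_c=1.5$ GeV and $m_b=4.8$ GeV, with $\alpha_s(2m)=0.24$ and
0.18. For case (II) we take $\kappa=0.5$ and $\lambda=0.25$ GeV$^2$, so that
$\delta=0.375$ GeV for charm and 1.2 GeV for bottom. This envelope lies above the
lattice static force, for which $r^2V'=1$ at $r\approx0.31$ fm and $1.65$ at
$r\approx0.47$ fm \cite{scales}. From here on, numbers in parentheses refer to case
(II). The three charm states cannot saturate their limits together, since
Eq.~(\ref{sum}) at $\tau=3$ GeV$^{-1}$ requires
\begin{equation}
0.302\,\Gamma_{\gamma\gamma}^{6600}+0.131\,\Gamma_{\gamma\gamma}^{6900}
+0.053\,\Gamma_{\gamma\gamma}^{7100}\le4.7\ (15)\ {\rm eV}.
\label{joint}
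\end{equation}
For a scalar $X(6900)$ we must assume in addition that the forces are spin
independent. The two components of the source then have orthogonal spin wave
functions, and (II) applies to each. By Eq.~(\ref{width}), the tensor limits are
multiplied by $135/64$ for a pure antitriplet diquark and by $275/128$ with mixing.
This gives 76 (220) eV.

These limits are restrictive. The widths assumed in Ref.~\cite{gm}, those of the
$\chi_{c2}$ and $\chi_{c0}$, are 560 and 2200 eV. The values of several keV or more in
Refs.~\cite{bilo,kv} are much further above the limits. The latest calculation
\cite{css} has $\Psi_3(0)=0.0300$ and $0.0471$ GeV$^{9/2}$ for tensor states at 6.543
and 6.928 GeV, taken from the frozen color model of Ref.~\cite{lcd}. At $\tau=3$
GeV$^{-1}$ these give $5.6\times10^{-4}$ GeV$^9$ on the left side of Eq.~(\ref{sum}),
three times the limit (I). The widths quoted there, 88 and 217 eV, exceed the limit on
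the weighted sum by a factor of 12 (4). That model has relativistic kinematics and is
not covered by our proof. The comparison shows that its values cannot be obtained from
any Hamiltonian of type (I) that reproduces the leptonic data, nor its widths from one
of type (II).

\begin{table}[t]
\centering
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
Collision & Ref.~\cite{gm} & LHC & LHCb & ALICE\\
 & Full range & Full range & $2.0\le Y\le4.5$ & $-1.0\le Y\le1.0$\\
\hline\hline
$pp$ (13 TeV) & 1600 fb & 110 (310) fb & 23 (65) fb & 26 (75) fb\\
\hline
$pPb$ (8.1 TeV) & 4600 pb & 310 (900) pb & 89 (260) pb & 92 (260) pb\\
\hline
$PbPb$ (5.02 TeV) & 10300 nb & 700 (2000) nb & 91 (260) nb & 290 (830) nb\\
\hline\hline
\end{tabular}
\caption{Upper limits on the production of a $2^{++}$ $X(6900)$, summed over all
decays, with frozen color (full color mixing). The second column is the $2^{++}$
estimate of Ref.~\cite{gm} divided by the branching fraction of 2\% assumed there.}
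\label{tab:s}
\end{table}

Table \ref{tab:s} contains the resulting limits on the cross sections. The integral in
Eq.~(\ref{xs}) does not depend on the state, so we read it from the $0^{++}$ rows of
Ref.~\cite{gm}, which correspond to $M=6.871$ GeV. This amounts to multiplying those
rows by $5\Gamma_{\gamma\gamma}/(0.02\times2200\ {\rm eV})=4.1$ (11.8). For the
di-$J/\psi$ channel the entries must be multiplied by the branching fraction
${\cal B}$. With ${\cal B}=2\%$ and 10 nb$^{-1}$ of $PbPb$ collisions, at most 57
(165) $J/\psi$ pairs are produced in the ALICE range, compared with 840 in
Ref.~\cite{gm}. Requiring both mesons to decay into $e^+e^-$ or $\mu^+\mu^-$ costs a
further factor 0.0142. This leaves at most $100\,{\cal B}$ ($290\,{\cal B}$) events in
the full rapidity range. An observation in this channel therefore needs a branching
fraction well above 2\%.

The bottom case can be treated without recomputing the photon fluxes. For the monopole
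form factor used in Ref.~\cite{gm}, $\omega N\propto[qK_1(qb)-q'K_1(q'b)]^2$. Here $b$
is the impact parameter, $K_n$ are Bessel functions, $q=\omega/\gamma$ and
$q'^2=q^2+\Lambda^2$. The bracket is positive, and its derivative with respect to
$q^2$ is $-b[K_0(qb)-K_0(q'b)]/2<0$. The integral in Eq.~(\ref{xs}) thus decreases
with $M$, and its value at 6.871 GeV is an upper limit. For a tensor $T_{4b}$ in
$PbPb$ collisions at 5.02 TeV we obtain $\sigma\le21$ (310) pb, summed over all
decays. The corresponding estimate of Ref.~\cite{gm} is about 1000 pb. For the Future
Circular Collider (FCC) we take from that reference an increase by a factor 3 and a
luminosity of 110 nb$^{-1}$. The probability that both $\Upsilon$ decay into electrons
or muons is $2.4\times10^{-3}$. Even for ${\cal B}=1$ and full acceptance, at most
0.02 (0.25) events remain.

The scope of these results should be kept in mind. Eq.~(\ref{main}) is exact for the
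Hamiltonians specified above, but it is not a theorem of QCD. It does not cover
flip-flop string potentials or light meson exchange, and it gives no lower limit on the
signal. The numerical limits also rely on Eq.~(\ref{width}), whose relativistic
corrections may be sizable for charm. At fixed $\delta$ they scale as $m^{-13/2}$, and
grow by a factor 1.6 for $m_c=1.4$ GeV.

Our treatment of the radiative corrections is conservative for the tensor charm states,
because we included the correction $Z$ to the leptonic widths but not the one to
$\Gamma_{\gamma\gamma}$. For three light flavors and a renormalization scale $2m_c$,
the result of Ref.~\cite{lwz} is a factor $1-10.59\,\alpha_s/\pi$. It almost cancels
$Z^{-2}=1+10.67\,\alpha_s/\pi+\dots$ in Eq.~(\ref{sum}). A strict NLO expansion
therefore multiplies all our tensor charm limits by 0.35, giving
$\Gamma_{\gamma\gamma}\le13$ (37) eV for the $X(6900)$. For the scalar, the NLO
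coefficients of Ref.~\cite{lwz} instead raise the limits by up to 20\%.

In summary, we have shown that the two-photon couplings of fully-heavy tetraquarks are
bounded by the leptonic widths of the vector quarkonia, without solving the four-body
problem. The bound holds for any potential when the color is frozen, and needs only an
upper limit on the force when it is not. It replaces the assumed width in the
$\gamma\gamma$ cross sections by a limit fixed by data. The $X(6900)$ can be seen in
four leptons at the LHC only if its di-$J/\psi$ branching fraction is large, and the
$T_{4b}$ is out of reach in this channel. Since Eq.~(\ref{sum}) constrains the wave
function at the origin itself, it applies equally to NRQCD predictions for
hadroproduction and radiative decays of these states.

\begin{thebibliography}{99}
\bibitem{lhcb} LHCb Collaboration, Sci. Bull. {\bf 65}, 1983 (2020).
\bibitem{atlas} ATLAS Collaboration, Phys. Rev. Lett. {\bf 131}, 151902 (2023).
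\bibitem{cms} CMS Collaboration, Nature {\bf 648}, 58 (2025); arXiv:2602.02252.
\bibitem{gm} V.~P.~Gon\c{c}alves and B.~D.~Moreira, Phys. Lett. B {\bf 816}, 136249 (2021).
\bibitem{esposito} A.~Esposito, C.~A.~Manzari, A.~Pilloni and A.~D.~Polosa,
Phys. Rev. D {\bf 104}, 114029 (2021).
\bibitem{bilo} V.~Biloshytskyi {\it et al.}, arXiv:2207.13623.
\bibitem{kv} P.~Kalamidas and M.~Vanderhaeghen, arXiv:2501.06034.
\bibitem{bbl} G.~T.~Bodwin, E.~Braaten and G.~P.~Lepage, Phys. Rev. D {\bf 51}, 1125 (1995).
\bibitem{sang} W.-L.~Sang, T.~Wang, Y.-D.~Zhang and F.~Feng, arXiv:2307.16150.
\bibitem{lwz} X.~Liu, Y.~Wang and R.~Zhu, arXiv:2512.22070.
\bibitem{css} L.~Chen, W.~Sch\"afer and A.~Szczurek, arXiv:2605.22500.
\bibitem{nussinov} S.~Nussinov, Phys. Rev. Lett. {\bf 51}, 2081 (1983);
E.~H.~Lieb, Phys. Rev. Lett. {\bf 54}, 1987 (1985).
\bibitem{nl} S.~Nussinov and M.~A.~Lampert, Phys. Rep. {\bf 362}, 193 (2002).
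\bibitem{anwar} M.~N.~Anwar {\it et al.}, Eur. Phys. J. C {\bf 78}, 647 (2018).
\bibitem{rvv} J.-M.~Richard, A.~Valcarce and J.~Vijande, arXiv:1910.08295.
\bibitem{weingarten} D.~Weingarten, Phys. Rev. Lett. {\bf 51}, 1830 (1983).
\bibitem{bb} J.~S.~Bell and R.~A.~Bertlmann, Nucl. Phys. B {\bf 177}, 218 (1981).
\bibitem{low} F.~E.~Low, Phys. Rev. {\bf 120}, 582 (1960).
\bibitem{lcd} Q.-F.~L\"u, D.-Y.~Chen and Y.-B.~Dong, Eur. Phys. J. C {\bf 80}, 871 (2020).
\bibitem{simon} B.~Simon, {\it Functional Integration and Quantum Physics}
(Academic Press, 1979).
\bibitem{ost} F.~Okiharu, H.~Suganuma and T.~T.~Takahashi, Phys. Rev. D {\bf 72}, 014505 (2005).
\bibitem{davies} E.~B.~Davies, {\it Heat Kernels and Spectral Theory}
(Cambridge University Press, 1989).
\bibitem{pdg} P.~A.~Zyla {\it et al.} (Particle Data Group), PTEP {\bf 2020}, 083C01 (2020).
\bibitem{scales} R.~Sommer, Nucl. Phys. B {\bf 411}, 839 (1994);
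A.~Bazavov {\it et al.}, Phys. Rev. D {\bf 85}, 054503 (2012).
\end{thebibliography}

\end{document}
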